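\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\divv{\operatorname{div}}

\begin{document}
\title[The Kolmogorov problem in a strip]{Infinite-energy solutions of the Kolmogorov problem in a strip are uniformly bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D Navier--Stokes equations in an infinite strip with periodic boundary conditions, driven by an arbitrary smooth shear force of zero mean. We prove that, at every Reynolds number, every solution with bounded non-decaying initial data stays bounded for all time. The earlier estimates for arbitrary Reynolds numbers grow with time, and a uniform bound was available for the unforced problem. We also prove that the attractors on long tori are bounded in $L^\infty$ independently of the aspect ratio, and that this fails for forces which vary along the strip. The main tool is an approximate maximum principle for the undamped mean flow.
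\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
This paper is about spatially non-decaying solutions of the Kolmogorov problem
\begin{equation}\label{0.eq}
\begin{cases}
\partial_tu+(u,\nabla)u+\nabla p=\Delta u+g,\qquad g=(f(y),0),\\
\divv u=0,\qquad u\big|_{t=0}=u_0
\end{cases}
\end{equation}
in the periodic strip $\Omega=\R\times\T$, where $\T=\R/2\pi\mathbb Z$ and $(x,y)\in\Omega$. The function $f\in C^\infty(\T)$ has zero mean and is otherwise arbitrary, so there is no restriction on the Reynolds number. The classical example is $f=R\sin y$.

In a strip with no-slip walls, the size of infinite-energy solutions is controlled by the weighted energy theory of Zelik \cite{Z1} and Anthony and Zelik \cite{AZ}. Once the flux is fixed, it gives an absorbing ball in uniformly local spaces. That theory relies on the Poincar\'e inequality across the strip, which damps all length scales at a uniform rate. With periodic boundary conditions this damping is lost for the mean transverse velocity $m(x,t)=\frac1{2\pi}\int_\T u_2\,dy$. In a frame with zero flux, it obeys the conservation law
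\begin{equation}\label{0.m}
m_t-m_{xx}=-\tau_x,\qquad \tau=\frac1{2\pi}\int_\T u_1u_2\,dy .
\end{equation}
This is also the component into which the flow sends its energy. Above the threshold found by Meshalkin and Sinai \cite{MS}, the stress $\tau$ acts on long waves of $m$ as a negative viscosity. Near the threshold, formal expansions lead to a Cahn--Hilliard equation \cite{Ne,Si}. Far above it, simulations in long domains show localized chaotic regions \cite{LK}; on a square torus, chaos has recently been proved with computer assistance \cite{Ca}. The basic question is whether the transfer of energy to large scales saturates at an amplitude which does not depend on the time or on the length of the domain.

Afendikov and Mielke \cite{AM} proved that the Kolmogorov problem in the strip is globally well posed for bounded data, with estimates which grow in time. For $g=0$, Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2} removed this growth. Their proof uses the local energy dissipation law and the decay of the vorticity, and both are destroyed by the force. For the whole plane, see \cite{Z2,Ga}. To the best of our knowledge, uniform boundedness for the forced problem in the strip has remained open. We prove it here.

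\begin{theorem}\label{Th0.1}
There is an absolute constant $\gamma_0$ and, for every $f$, a constant $C=C(f)$ such that the solution of \eqref{0.eq} with any divergence free $u_0\in[L^\infty(\Omega)]^2$ satisfies
\begin{equation}\label{0.est}
\|u(t)\|_{L^\infty}\le C\,(1+\|u_0\|_{L^\infty})^{\gamma_0},\qquad t\ge0 .
\end{equation}
\end{theorem}

There is no absorbing ball in the whole phase space, since \eqref{0.eq} has steady solutions $(U_a(y),a)$ for every $a\in\R$. On a torus of length $L$, an absorbing ball exists once the mean velocity is fixed, but the energy method gives a radius which grows like a power of $L$. Our second result removes this dependence.

\begin{theorem}\label{Th0.2}
There is a constant $C=C(f)$ with the following property. Let $L>0$ be arbitrary, and let $u_0$ be as above, $L$-periodic in $x$, with mean value $(c,\mu)$. Then
\begin{equation}\label{0.dis}
\limsup_{t\to\infty}\|u(t)-(c,0)\|_{L^\infty}\le C+3|\mu| .
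\end{equation}
In particular, the global attractors of the Kolmogorov problem with zero mean velocity on the tori $(\R/L\mathbb Z)\times\T$ are bounded in $L^\infty$ uniformly with respect to $L$.
\end{theorem}

The shear structure of the force is essential. For forces which depend on $x$, have zero cross-sectional mean and are bounded with all derivatives uniformly in $L$, the attractor can be as large as $L^{1/3}$, see Proposition \ref{Prop5.ex}.

The mechanism behind both theorems is sweeping. Where $|m|$ is large, the fluid crosses the oscillations of $f$ quickly and hardly feels the force. There, equation \eqref{0.m} should be close to the heat equation, and a maximum principle should prevent further growth. Two difficulties arise.

First, the flow is not a priori close to a laminar one, and the maximum principle bounds the vorticity only by $Ct$. We show that the vorticity is at most logarithmic in $M=\sup|m|$. Where $|m|$ is comparable to $M$, we then derive a closed inequality of the form
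\begin{equation}\label{0.ineq}
|m_t-m_{xx}|\le M^{-1/4}\times\big(\text{a local average of }|m_{xx}|+m_x^2/M\big),
\end{equation}
up to exponentially small terms. Nothing is assumed about the regions of moderate $m$, where the flow may be turbulent.

Second, the right-hand side of \eqref{0.ineq} is nonlocal and has no sign, so $m$ can overshoot its previous maximum. Any error which accumulates over time, or over the infinitely many length scales, would spoil a uniform bound. To exclude this, we construct a random walk, running backward in time, along which $m^2$ is almost a submartingale. The error at each step decays like a high power of the distance to the set $\{m\le M/2\}$. The walk is stopped near that set, and therefore cannot spend much time close to it. The resulting Theorem \ref{Th4.max} concerns scalar functions only and does not use the Navier--Stokes equations.

Several tools are borrowed. The weighted estimates with a radius adapted to the size of the solution follow \cite{Z1,Z2,AZ}. The entropy of a fundamental solution comes from Nash \cite{Na}, and drift-independent bounds for the vorticity equation in the strip were exploited in \cite{GS2}. The barrier in the hitting estimate is of the type used by Krylov and Safonov \cite{KS}.

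The text is arranged as follows. Section \ref{s1} collects the notation and basic estimates. The vorticity is studied in Section \ref{s2}, and inequality \eqref{0.ineq} is derived in Section \ref{s3}. The approximate maximum principle is proved in Section \ref{s4}. Section \ref{s5} contains the proofs of the main theorems and the counterexample.

\section{Preliminaries}\label{s1}
Here we split the velocity into its mean and oscillating parts and record the estimates used later. We write $\overline F=\frac1{2\pi}\int_\T F\,dy$ and $\widetilde F=F-\overline F$. Constants denoted by $C$ depend only on $f$.

Solutions are understood in the usual mild sense, see \cite{AM,GS2}. In particular, the pressure is periodic in $y$ and the flux $\overline{u_1}=c$ is constant. The Galilean change $x\to x-ct$ does not affect the force, so we assume that $c=0$. Then
$$
u=(0,m)+v,\qquad v=(-\psi_y,\psi_x),\qquad \overline\psi=0,\qquad \omega:=\operatorname{curl}u=m_x+q,\qquad q=\Delta\psi,
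$$
and $\tau=\overline{v_1v_2}$. With $\Cal T:=\partial_t+m\partial_y-\Delta$, the equations read
\begin{gather}
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=-f',\label{1.om}\\
m_t-m_{xx}=-\tau_x=\overline{\psi_y\psi_{xx}},\label{1.m}\\
\Cal Tq=\psi_ym_{xx}-\divv\widetilde{vq}-f'.\label{1.q}
\end{gather}
On functions with zero mean in $y$, the kernel of $\Delta^{-1}$ and its gradient are locally integrable and decay like $e^{-|x|}$. Hence, for every weight $w(x)>0$ with $|w'|\le w/2$,
\begin{equation}\label{1.BS}
\sup w\,(|\psi|+|\nabla\psi|)\le C\sup w|q|,\qquad \int_\Omega w|v|^2\le C\int_\Omega wq^2 ,
\end{equation}
and the same holds for the derivatives of $\psi$ and $q$.

We use the standard local theory, see \cite{AM,GS2} and \cite[Section 2]{Ga}. The solution is unique and smooth for $t>0$. With $t_*=C^{-1}(1+\|u_0\|_{L^\infty})^{-2}$, it satisfies
\begin{equation}\label{1.loc}
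|u|\le C(1+\|u_0\|_{L^\infty})\ \text{ on }[0,t_*],\qquad |\omega|\le C(1+\|u_0\|_{L^\infty})^2\ \text{ on }[t_*/2,t_*].
\end{equation}
The maximum principle for \eqref{1.om}, estimate \eqref{1.BS} and Duhamel's formula for \eqref{1.m} then show that the solution is global and bounded on finite time intervals.

\begin{definition}\label{Def1}
A \emph{trajectory} is a solution on a time interval $J$ of one of two types.

(I) $J=[0,T]$. For some $K_0\ge1$, the solution also exists on $[-K_0^{-2},0]$, and $|m|+|\omega|\le K_0$ there.

(II) $J=(-\infty,T]$, and $u$ and $\omega$ are bounded on $\Omega\times J$. In this case we put $K_0=1$.

\noindent For a trajectory we set
$$
M=\max\{2,\ \sup\nolimits_{\R\times J}|m|\},\qquad K=2+K_0+\sup\nolimits_{\Omega\times J}|\omega| .
$$
The letter $P$ denotes any quantity of the form $CK^n$ with an absolute exponent $n$. It may change from line to line.
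\end{definition}

\begin{lemma}\label{Lem1.reg}
On every trajectory, $|v|\le CK$, $|m_x|\le K$, and
\begin{equation}\label{1.reg}
|m_t|+\sum_{j\le12}\big(|\nabla^j\omega|+|\nabla^j\psi|\big)\le P .
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{1.BS} and $m_x=\overline\omega$. Fix $x'$ and change the variable $y$ to $y-\int^tm(x',s)\,ds$. In this frame the drift in \eqref{1.om} is bounded by $CK$ for $|x-x'|\le1$, and the spatial derivatives of the force keep their bounds. The interior gradient estimate \cite{LSU}, on parabolic cylinders of radius $1/(CK)$, gives $|\nabla\omega|\le P$. Differentiating \eqref{1.om} and using \eqref{1.BS}, we get the higher derivatives by induction. The bound for $m_t$ follows from \eqref{1.m}.
\end{proof}

The next lemma is a version of Nash's entropy estimate \cite{Na}. It does not involve the size of $m$.

\begin{lemma}\label{Lem1.nash}
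Let $[t-S,t]\subset J$, $(x_0,y_0)\in\Omega$ and $0<\delta<1$. Let $\Gamma(s)$, $0\le s\le S$, solve
$$
\partial_s\Gamma=u(t-s)\cdot\nabla\Gamma+\Delta\Gamma,
$$
where $\Gamma(0)\le C\delta^{-2}$ is a smooth probability density supported in the $\delta$-ball around $(x_0,y_0)$. Then $\Gamma(s)$ is a probability density, and
\begin{equation}\label{1.nash}
\int_\Omega|x-x_0|\Gamma(s)\le CK(1+s),\qquad \int_0^S\|\nabla\Gamma(s)\|_{L^1}^2\,ds\le C\log\frac{K(2+S)}\delta .
\end{equation}
Moreover, if $\zeta$ is a bounded smooth solution of $\partial_t\zeta+u\cdot\nabla\zeta-\Delta\zeta=F$, then
\begin{equation}\label{1.dual}
\int_\Omega\zeta(t)\Gamma(0)=\int_\Omega\zeta(t-s)\Gamma(s)+\int_0^s\!\!\int_\Omega F(t-s')\Gamma(s')\,ds' .
\end{equation}
\end{lemma}
\begin{proof}
The function $\Gamma$ has Gaussian decay in $x$, which justifies the integrations by parts. Identity \eqref{1.dual} follows by differentiation in $s$. Testing the equation with $(1+|x-x_0|^2)^{1/2}$ and using $|u_1|\le CK$ gives the moment bound. The entropy $H=-\int\Gamma\log\Gamma$ satisfies
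$$
H'=\int_\Omega|\nabla\Gamma|^2/\Gamma\ge\|\nabla\Gamma\|^2_{L^1},\qquad H(0)\ge-\log(C\delta^{-2}).
$$
Finally, a probability density on $\Omega$ with first moment $A$ has entropy at most $\log(C(1+A))$.
\end{proof}

\section{The vorticity equation: logarithmic bound and relaxation}\label{s2}
In this section we bound $K$ in terms of $\log M$, and we show that the vorticity is locally almost constant where $m$ is large. For $a\ge1$, the function $\zeta=\omega+f/a$ solves
\begin{equation}\label{2.zeta}
\partial_t\zeta+u\cdot\nabla\zeta-\Delta\zeta=F_a:=\frac{(u_2-a)f'-f''}a .
\end{equation}
The right-hand side is small where $m$ is close to a large number $a$. This is the form in which we use sweeping. We begin with a weighted enstrophy estimate for the stress.

\begin{lemma}\label{Lem2.box}
There is $C_0=C_0(f)$ such that, for $R\ge C_0K$, $0<S\le R^2$, $[t-S,t]\subset J$ and $x_0\in\R$,
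\begin{equation}\label{2.box}
\int_{t-S}^t\int_{|x-x_0|\le R}|\tau|\le CR(K^2+S).
\end{equation}
For any $a\ge1$, the left-hand side is also bounded by
\begin{equation}\label{2.box1}
CRK^2+CK\int_{t-S}^t\int_\Omega w\,(|F_a|+a^{-1}),\qquad w:=1/\cosh\big((x-x_0)/R\big).
\end{equation}
\end{lemma}
\begin{proof}
Let either $(\zeta,F)=(\omega,-f')$ or $(\zeta,F)=(\omega+f/a,F_a)$. In both cases $|\zeta|\le CK$ and
$$
\frac12\frac d{dt}\int w\zeta^2+\int w|\nabla\zeta|^2=\frac12\int w''\zeta^2+\frac12\int w'v_1\zeta^2+\int wF\zeta .
$$
The first term on the right is at most $CK^2/R$. Since $\overline{v_1}=0$, we may replace $\zeta^2$ by $\zeta^2-(\overline\zeta)^2$ in the second term. It is therefore at most $CKR^{-1}\int w|v||\widetilde\zeta|$. By \eqref{1.BS} and the Poincar\'e inequality in $y$,
$$
\int w\big(|v|^2+\widetilde\zeta^{\,2}\big)\le C\int w\zeta_y^2+Ca^{-2}\int w,
$$
where the last term is absent in the first case. Thus, for large $C_0$, the second term is absorbed by the dissipation, up to $Ca^{-2}\int w$. In the first case, $\int wF\zeta=\int wf\omega_y\le\frac14\int w\omega_y^2+CR$. In the second case we use $|F\zeta|\le CK|F_a|$. It remains to integrate in time and to recall that $|\tau|\le\overline{|v|^2}$.
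\end{proof}

Let $G_s$ be the heat kernel on $\R$. For $r\ge1$, define the coarse-grained vorticity $\omega_r=G_{r^2}*m_x$. We apply Duhamel's formula to \eqref{1.m} and use $|\partial_x^2G_{r^2+s}(x)|\le C(r+|x|+\sqrt s)^{-3}$. For $[t-S,t]\subset J$, this gives
\begin{equation}\label{2.duh}
\big|\omega_r(x,t)-\big(G_{r^2+S}*m_x(t-S)\big)(x)\big|\le C\sum_{R=2^jr,\ j\ge0}\frac{\Theta(R)}{R^3},
\end{equation}
where
$$
\Theta(R):=\int_{t-\min\{S,R^2\}}^t\int_{|x'-x|\le R}|\tau| .
$$
In addition, for any smooth integrable $\Gamma$,
\begin{equation}\label{2.moll}
\Big|\int_\Omega(\omega-\omega_r)\Gamma\Big|=\Big|\int_\Omega\omega\,\big(\Gamma-G_{r^2}*\overline\Gamma\big)\Big|\le CKr\|\nabla\Gamma\|_{L^1}.
\end{equation}

\begin{theorem}\label{Th2.log}
Every trajectory satisfies
\begin{equation}\label{2.log}
K\le C(K_0+\log M).
\end{equation}
\end{theorem}
\begin{proof}
{\it Step 1. The coarse-grained vorticity.} Take $r=K^{4/5}$. In \eqref{2.duh}, choose $S=M^2$ if $t-M^2\in J$, and $S=t$ otherwise. The term $G_{r^2+S}*m_x(t-S)$ is bounded by $CM/\sqrt S=C$ in the first case and by $K_0$ in the second. By \eqref{2.box}, $\Theta(R)\le CK^3$ for $R\le C_0K$, and $\Theta(R)\le CR(K^2+\min\{S,R^2\})$ for larger $R$. Summing over $R$, we obtain
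\begin{equation}\label{2.coarse}
|\omega_r|\le C\big(K_0+K^{3/5}+\log M\big)\quad\text{on }\R\times J .
\end{equation}

{\it Step 2. The pointwise bound.} Fix $(x_0,y_0,t)$ and let $S_1=K^{9/5}$. Take $\Gamma$ from Lemma \ref{Lem1.nash} with $\delta=1/P$ so small that $\delta|\nabla\omega|\le1$. We apply \eqref{1.dual} to $\zeta=\omega$. Since $|\int f'\Gamma|\le C\|\nabla\Gamma\|_{L^1}$, the Cauchy--Schwarz inequality and \eqref{1.nash} give, for $s\le S_1$,
$$
|\omega(x_0,y_0,t)|\le1+\Big|\int_\Omega\omega(t-s)\Gamma(s)\Big|+CK^{9/10}\sqrt{\log K}.
$$
If $t-S_1\notin J$, we take $s=t$, and the integral is at most $K_0$. Otherwise, by \eqref{1.nash}, there is $s\le S_1$ with $\|\nabla\Gamma(s)\|_{L^1}\le CK^{-9/10}\sqrt{\log K}$. For this $s$ we estimate the integral by \eqref{2.moll} and \eqref{2.coarse}. Taking the supremum, we arrive at
$$
K\le C(K_0+\log M)+CK^{9/10}\sqrt{\log K},
$$
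and \eqref{2.log} follows.
\end{proof}

Until the end of Section \ref{s3}, we assume that
\begin{equation}\label{2.large}
M\ge\max\{M_*,K_0^{\gamma}\},
\end{equation}
where $\gamma$ is a large absolute constant and $M_*=M_*(f)$ is large. By Theorem \ref{Th2.log}, these constants can be chosen so that each of the finitely many quantities $P$ below satisfies $P\le M^{1/10000}$.

For $z_0=(x_0,t_0)$ and $z=(x,t)$ with $t\le t_0$, we write
$$
\varrho=\varrho(z_0,z)=|x-x_0|+(t_0-t).
$$
Lemma \ref{Lem1.reg} gives $|m(z)-m(z_0)|\le P\varrho$. In particular, on a trajectory of type (I), the inequality $m(z_0)\ge M/4$ implies $t_0\ge M^{1/2}$.

\begin{proposition}\label{Prop2.small}
If $m(z_0)\ge M/4$, then $|q|+|m_{xx}|\le M^{-1/700}$ at $z_0$, for all $y$.
\end{proposition}
\begin{proof}
Put $a=m(z_0)$, $r=M^{1/200}$ and $t_1=t_0-M^{1/8}$. Then
\begin{equation}\label{2.Fa}
|F_a|\le PM^{-1}(1+\varrho).
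\end{equation}
Let $\varrho(z_0,z)\le M^{1/32}$, and apply \eqref{2.duh} at $z$ with $S=t-t_1$. For $r\le R\le M^{1/8}$, estimates \eqref{2.box1} and \eqref{2.Fa} give $\Theta(R)\le CRK^2$. For larger $R$ we use the trivial bound $\Theta(R)\le CRSK^2$. Hence the right-hand side of \eqref{2.duh} is at most $PM^{-1/100}$.

In the same region, the first derivatives in $x$ and $t$ of $G_{r^2+t-t_1}*m_x(t_1)$ are bounded by $CKM^{-1/16}$. Let $b$ be the value of this function at $z_0$. Then $|b|\le K$ and
\begin{equation}\label{2.const}
|\omega_r(z)-b|\le PM^{-1/100}\quad\text{if }\varrho(z_0,z)\le M^{1/32}.
\end{equation}

Now apply Lemma \ref{Lem1.nash} at time $t_0$ and at any point with $|x-x_0|\le1$, taking $\delta=1/M$ and $S=r^4=M^{1/50}$. Choose $s\le r^4$ such that $\|\nabla\Gamma(s)\|_{L^1}\le Cr^{-2}\sqrt{\log M}$, and use \eqref{1.dual} for $\zeta=\omega+f/a$. By \eqref{2.Fa} and the moment bound in \eqref{1.nash}, the source term is at most $Pr^8/M$. By \eqref{2.moll}, replacing $\zeta(t_0-s)$ by $\omega_r(t_0-s)$ costs at most $Pr^{-1}\sqrt{\log M}$. The mass of $\Gamma(s)$ outside the region \eqref{2.const} is at most $Pr^4M^{-1/32}\le PM^{-1/100}$. Altogether,
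$$
|\omega(x,y,t_0)-b|\le M^{-1/300},\qquad|x-x_0|\le1 .
$$
This bounds $q=\widetilde\omega$. The bound for $m_{xx}=\partial_x\overline\omega$ follows by interpolation with $|\nabla^2\omega|\le P$.
\end{proof}

\section{The mean flow: a closed differential inequality}\label{s3}
We now eliminate the oscillating part of the flow from equation \eqref{1.m} in the region where $m$ is large. Fix $z_0$. For $\kappa\in\{1/10,1/20\}$, introduce the weighted norm
$$
[F]_\kappa=\sup\big\{e^{-\kappa\varrho(z_0,z)}|F(x,y,t)|:\ (x,y)\in\Omega,\ t\in J,\ t\le t_0\big\}.
$$
We abbreviate $[F]=[F]_{1/10}$ and $[F]'=[F]_{1/20}$. Then $[FG]\le[F]'[G]'$ and $[F^2]=([F]')^2$.

\begin{lemma}\label{Lem3.lin}
Let $\eta$ be smooth, $|\eta|\le P$, $\overline\eta=0$ and $\Cal T\eta=F_0+\divv F_1$. Then
\begin{equation}\label{3.lin}
[\eta]_\kappa\le P\big([F_0]_\kappa+[F_1]_\kappa\big)+Pe^{-\kappa t_0}.
\end{equation}
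The last term is absent for trajectories of type {\rm(II)}.
\end{lemma}
\begin{proof}
Let $w=e^{-|x-x'|/4}$ and multiply the equation by $w\eta$. The term $m\partial_y\eta$ drops out. By the Poincar\'e inequality in $y$,
$$
\frac d{dt}\int w\eta^2+\int w\eta^2\le C\int w\big(|F_0|^2+|F_1|^2\big).
$$
Since $2\kappa<1/4$, integration in time gives \eqref{3.lin} with $L^2$-norms over unit cylinders in place of the pointwise values of $\eta$. The local boundedness estimate \cite{LSU}, applied in the moving frame of Lemma \ref{Lem1.reg}, converts these norms into pointwise values at the cost of a factor $P$. In case (I), the times $t\le1$ are covered by the last term of \eqref{3.lin}.
\end{proof}

The first application improves the smallness given by Proposition \ref{Prop2.small}.

\begin{lemma}\label{Lem3.psi}
If $m(z_0)\ge M/2$, then $|\nabla^j\psi|\le\eb:=M^{-2/3}$ at $z_0$ for $j\le3$.
\end{lemma}
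\begin{proof}
Let $a=m(z_0)$ and $\eta=q+f/a$. By \eqref{1.q},
$$
\Cal T\eta=\frac{(m-a)f'-f''}a+\psi_ym_{xx}-\divv\widetilde{vq}.
$$
Proposition \ref{Prop2.small} applies at all points with $\varrho\le M^{1/2}$. The other points have weight at most $e^{-M^{1/2}/10}$. Hence \eqref{3.lin} and \eqref{1.BS} give $[q]\le PM^{-1}+PM^{-1/700}[q]$. Thus $[q]\le P/M$ and $[\psi]\le P/M$. Interpolation with the bound \eqref{1.reg} for twelve derivatives yields $|\nabla^j\psi|\le PM^{-3/4}$ for $j\le3$.
\end{proof}

To state the main result of the section, we put
\begin{equation}\label{3.def}
\begin{gathered}
Q_r(z)=[x-r,x+r]\times[t-r^2,t],\qquad \Cal S=\{z\in\R\times J:\ m(z)\le M/2\},\\
d(z)=\inf\{r:\ Q_r(z)\cap\Cal S\ne\emptyset\},\qquad \Xi=|m_{xx}|+m_x^2/M .
\end{gathered}
\end{equation}
Thus $d(z)$ is the parabolic distance from $z$ to the part of $\Cal S$ which lies in its past. In case (I), the line $t=0$ is contained in $\Cal S$, so $d(z)^2\le t$.

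\begin{theorem}\label{Th3.ineq}
At every point $z_0$ with $M^{1/4}\le d=d(z_0)<\infty$,
\begin{equation}\label{3.ineq}
|m_t-m_{xx}|(z_0)\le M^{-1/4}\Big(\int_{Q_d(z_0)}e^{-\varrho(z_0,z)/5}\,\Xi(z)^2\,dz\Big)^{1/2}+e^{-\sqrt d}.
\end{equation}
\end{theorem}
\begin{proof}
Lemma \ref{Lem3.psi} applies throughout $Q_d(z_0)$. Outside this cylinder, $\varrho\ge d$ and all the functions below are bounded by $P$. We denote by $\vartheta=Pe^{-d/20}$ the resulting contributions, together with the last term of \eqref{3.lin}. Put
$$
Y=[m_{xx}]+[m_{xxx}]+[m_x^2].
$$

{\it Step 1. The first derivative.} The force disappears when \eqref{1.q} is differentiated in $x$:
$$
\Cal Tq_x=-m_xq_y+\partial_x(\psi_ym_{xx})-\divv\big(v_xq+vq_x\big)^{\sim}.
$$
By \eqref{3.lin} and \eqref{1.BS}, $[q_x]'\le P\eb\big([m_x]'+[m_{xx}]'+[q_x]'\big)+\vartheta$. The term $[q_x]'$ on the right is absorbed. Since $[m_{xx}^2]\le P[m_{xx}]$, we conclude that
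\begin{equation}\label{3.prod}
[m_xq_x]+[v_xq_x]\le P\eb Y+\vartheta .
\end{equation}

{\it Step 2. The second derivative.} One more differentiation gives
$$
\Cal Tq_{xx}=-m_{xx}q_y-2\partial_y(m_xq_x)+\partial_x\big(\psi_{xy}m_{xx}+\psi_ym_{xxx}\big)-\divv\big(v_{xx}q+2v_xq_x+vq_{xx}\big)^\sim .
$$
By \eqref{3.lin}, \eqref{1.BS} and \eqref{3.prod}, $[q_{xx}]\le P\eb(Y+[q_{xx}])+\vartheta$. Hence $[q_{xx}]\le P\eb Y+\vartheta$.

Let $h=m_t-m_{xx}=\overline{\psi_y\chi}$, where $\chi=\psi_{xx}$. By \eqref{1.BS}, $[\chi]+[\chi_x]\le C[q_{xx}]$. Moreover, $\overline{\psi_y\chi_{xx}}=\overline{\psi_yq_{xx}}-\overline{\psi_{yyy}\chi}$. Therefore
\begin{equation}\label{3.h}
[h]+[h_x]+[h_{xx}]\le C\eb[q_{xx}]+\vartheta\le P\eb^2Y+\vartheta .
\end{equation}

{\it Step 3. Passing to integral norms.} The functions $m_x$ and $m_{xx}$ solve the heat equation with right-hand sides $h_x$ and $h_{xx}$. Interior estimates on unit cylinders, together with $h_x^2\le P|h_x|$, give
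$$
\big(|m_{xx}|+|m_{xxx}|+m_x^2\big)(z)\le C\big\||m_{xx}|+m_x^2\big\|_{L^2(Q_1(z))}+P\sup_{Q_1(z)}\big(|h_x|+|h_{xx}|\big).
$$
We multiply by $e^{-\varrho/10}$, take the supremum and use \eqref{3.h}. Since $|m_{xx}|+m_x^2\le M\Xi$, this yields
$$
Y\le CM\Big(\int_{Q_d(z_0)}e^{-\varrho/5}\,\Xi^2\Big)^{1/2}+P\eb^2Y+\vartheta .
$$
The term $P\eb^2Y$ is absorbed, and we insert the result into \eqref{3.h}. Finally, $P\eb^2M\le M^{-1/4}$, and $\vartheta\le e^{-\sqrt d}$ for $d\ge M^{1/4}$.
\end{proof}

\section{An approximate maximum principle}\label{s4}
The fluid plays no role in this section, and all constants are absolute. We keep the notation \eqref{3.def}.

\begin{theorem}\label{Th4.max}
The following holds for all sufficiently large $M$. Let $m$ be a smooth function on $\R\times J$ such that
\begin{equation}\label{4.lip}
|m|\le M,\qquad |m_x|+|m_t|+|m_{xx}|\le M^{1/10},
\end{equation}
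and let \eqref{3.ineq} hold at all points with $d\ge M^{1/4}$. Assume that either

{\rm(a)} $J=[0,T]$ and $m(\cdot,0)\le M/2$, or

{\rm(b)} $J=(-\infty,T]$ and the function $d$ is bounded.

\noindent Then $m\le\frac45M$ on $\R\times J$.
\end{theorem}

The threshold for $M$ depends neither on $T$ nor on the bound for $d$ in (b). Put $\ell=M^{1/3}$, and call a point \emph{high} if $m>3M/4$ there. By \eqref{4.lip}, $d\ge\ell$ at high points. Also, no point within Euclidean distance $2\ell$ of $\Cal S$ is high.

We first describe the steps of the walk. Run the Brownian motion with generator $\partial_x^2$ from the origin until it leaves $(-1,1)$ or the time reaches $1$. Let $\Cal K$ be the law of the final position and time $(\xi,\sigma)$. The points $(\xi,-\sigma)$ in its support fill the parabolic boundary of $Q_1=Q_1(0)$. We have $\int\xi\,d\Cal K=0$ and $\int\xi^2d\Cal K=2\int\sigma\,d\Cal K$. The heat kernel in one space dimension is locally square integrable in $(x,t)$, so
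\begin{equation}\label{4.mean}
\Big|\int\eta(\xi,-\sigma)\,d\Cal K-\eta(0,0)\Big|\le C\|\eta_t-\eta_{xx}\|_{L^2(Q_1)}
\end{equation}
for smooth $\eta$.

\begin{definition}
Let $L\in\{1,2,4,\dots\}$. Let $\phi$ satisfy $|\phi|\le1/2$ and $\int\phi\,d\Cal K=\int\xi\phi\,d\Cal K=0$. An \emph{admissible step of size $L$} from $z=(x,t)$ is the random point $z'=(x+L\xi,t-L^2\sigma)$, where $(\xi,\sigma)$ has the law $(1+\phi)\Cal K$.
\end{definition}

The displacement $\delta x=L\xi$ and the duration $\delta t=L^2\sigma$ of such a step satisfy
\begin{equation}\label{4.step}
|\delta x|\le L,\quad 0<\delta t\le L^2,\quad \E\,\delta x=0,\quad \E\,\delta t\ge C^{-1}L^2,\quad \nu:=\frac{\E(\delta x)^2}{2\,\E\,\delta t}\in\Big[\frac13,3\Big].
\end{equation}
The next lemma shows that the error in \eqref{3.ineq} can be compensated by the choice of $L$ and $\phi$, without introducing a drift.

\begin{lemma}\label{Lem4.step}
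From every high point $z$ there is an admissible step of size $L\le d(z)^{1/3}$ such that
\begin{equation}\label{4.sub}
\E\,m(z')^2>m(z)^2-3M\,d(z)^{-70}.
\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1. The choice of scale.} Write $d=d(z)$ and $h=m_t-m_{xx}$. For dyadic $L\le d$ put
$$
E(L)=L^{1/2}\|\Xi\|_{L^2(Q_L(z))},\qquad A=\max_{L\le d}L^{-300}E(L).
$$
We claim that, for dyadic $L\le d^{1/3}$,
\begin{equation}\label{4.h}
L^{1/2}\|h\|_{L^2(Q_{2L}(z))}\le CM^{-1/4}AL^{300}+d^{-71}.
\end{equation}
Indeed, the distance function is at least $d/2$ on $Q_{2L}(z)$, so \eqref{3.ineq} holds there. We square it, integrate over $Q_{2L}(z)$ and change the order of integration. Points of $Q_{4L}(z)$ receive a weight at most $C$. Points of $Q_{2^{j+1}L}(z)\setminus Q_{2^jL}(z)$, $j\ge2$, receive a weight at most $CL^3e^{-2^jL/10}\le Ce^{-2^j/20}$. As long as $2^{j+1}L\le d$, the integral of $\Xi^2$ over $Q_{2^{j+1}L}(z)$ is at most $A^2(2^{j+1}L)^{599}$. Summing over $j$ gives the first term in \eqref{4.h}. The remaining points lie outside $Q_{d/2}(z)$, and $\Xi\le d$ everywhere by \eqref{4.lip}. Their contribution, and that of the last term in \eqref{3.ineq}, is smaller than any power of $1/d$. This proves \eqref{4.h}.

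If $A\le d^{-70}$, take $L=1$ and $\phi=0$. By \eqref{4.mean} and \eqref{4.h}, $|\E\,m(z')-m(z)|\le d^{-70}$. Then \eqref{4.sub} follows from Jensen's inequality.

If $A>d^{-70}$, let $L$ be a scale at which the maximum is attained, and put $E=E(L)=AL^{300}$. Since $E\le CdL^2$, we have $L^{298}\le Cd^{71}$, and so $L\le d^{1/3}$. Furthermore, $E(2L)\le2^{300}E$, and the right-hand side of \eqref{4.h} is at most $(CM^{-1/4}+d^{-1})E$.

{\it Step 2. The choice of $\phi$.} We show that, in the second case, some $\phi$ gives $\E\,m(z')^2>m(z)^2$. Suppose that this fails for a sequence of functions and points with $M\to\infty$. Write
$$
m(x+L\xi,\,t+L^2s)=m(z)+b\xi+E\,\eta(\xi,s),
$$
where $b$ is chosen so that $\int_{Q_1}\eta_\xi=0$. Then $\eta(0,0)=0$, $|b|\le M$ and $|E\eta|\le3M$ on $Q_1$. By Step 1,
\begin{equation}\label{4.norm}
\|\eta_{\xi\xi}\|_{L^2(Q_2)}\le C,\qquad\|\eta_s-\eta_{\xi\xi}\|_{L^2(Q_2)}\to0,\qquad
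\Big\||\eta_{\xi\xi}|+\frac{(b+E\eta_\xi)^2}{ME}\Big\|_{L^2(Q_1)}=1 .
\end{equation}
By the Poincar\'e inequality modulo the functions $1$ and $\xi$, the sequence $\eta$ is bounded in the parabolic Sobolev space $W^{2,1}_2(Q_2)$. This space is compactly embedded in $C(Q_2)$. Hence a subsequence converges uniformly to a solution $\eta_\infty$ of the heat equation. By the interior $L^2$-estimate, it also converges strongly in $W^{2,1}_2(Q_1)$. In particular, $\int\eta\,d\Cal K\to0$, where $\eta$ is evaluated at $(\xi,-\sigma)$. For every admissible $\phi$,
\begin{equation}\label{4.gain}
\E\,m(z')^2-m(z)^2=2m(z)E\int(1+\phi)\eta\,d\Cal K+\int(b\xi+E\eta)^2(1+\phi)\,d\Cal K .
\end{equation}

Suppose first that $\eta_\infty\not\equiv0$ on $Q_1$. Then $\eta_\infty$ is not an affine function of $\xi$ on the parabolic boundary. Otherwise it would be affine in $Q_1$, and its normalization would force it to vanish. Hence there is an admissible $\phi$ with $\int\phi\,\eta_\infty\,d\Cal K>0$. For this $\phi$, the right-hand side of \eqref{4.gain} is eventually positive, a contradiction.

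Suppose now that $\eta_\infty\equiv0$ on $Q_1$. By the Gagliardo--Nirenberg inequality and $|E\eta|\le3M$,
$$
\frac EM\|\eta_\xi^2\|_{L^2(Q_1)}\le C\frac EM\|\eta\|_{L^\infty(Q_1)}\big(\|\eta_{\xi\xi}\|_{L^2(Q_1)}+\|\eta\|_{L^2(Q_1)}\big)\to0 .
$$
The last relation in \eqref{4.norm} then gives $b^2\ge C^{-1}ME$. Take $\phi=0$. The first term in \eqref{4.gain} is $o(ME)$. Since $(E\eta)^2\le3ME|\eta|=o(ME)$, the second term is at least $C^{-1}ME$. This is again a contradiction.
\end{proof}

Inequality \eqref{4.sub} is strict, so $\phi$ can be taken from a fixed countable set. Choosing the first suitable pair $(L,\phi)$, we obtain a Borel selection of the steps.

Fix a high point $Z_0=(X_0,t_0)$, and let $Z_n=(X_n,t_n)$ be the Markov chain with these steps. We stop it at the first point which is not high. In case (b), we also stop it when $t_n\le t_0-T'$, where $T'$ is an auxiliary large number. We call $Z_n$ \emph{active} if the chain has not been stopped at or before $Z_n$. The total duration is bounded, so by \eqref{4.step} the expected number of steps is finite. Since $L\le d^{1/3}$, the chain never enters $\Cal S$.

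\begin{lemma}\label{Lem4.hit}
For every $\Lambda\ge1$ there is $c_\Lambda>0$ such that the following holds for large $M$. Let $r\ge\ell$, and let the chain be at an active point $z$. Assume that some $z_*=(x_*,t_*)\in\Cal S$ satisfies
\begin{equation}\label{4.vis}
r^2\le t-t_*\le3r^2,\qquad |x-x_*|\le2\Lambda r .
\end{equation}
Then the chain stops at a time later than $t_*$ with probability at least $c_\Lambda r^{-64}$.
\end{lemma}
\begin{proof}
Put $s=t-t_*$, $\lambda=(x-x_*)^2/s$, $\theta=e^{-8\Lambda^2-9}$ and
$$
\Psi_0=s^{-32}\big(e^{-2\lambda}-\theta\big).
$$
For $\nu\in[1/3,3]$, at points where $\Psi_0>0$,
\begin{equation}\label{4.bar}
\nu\,\partial_x^2\Psi_0-\partial_t\Psi_0\ge s^{-33}\big(e^{-2\lambda}(20+3\lambda)-32\theta\big)\ge\theta s^{-33}.
\end{equation}
Here we used that $e^{-2\lambda}(20+3\lambda)$ is decreasing and that $\log(1/\theta)\ge9$. Let $\Psi=\max\{\Psi_0,0\}$ for $s>\ell/2$, and $\Psi=0$ otherwise.

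Consider an active point with $s>\ell$ and $\Psi>0$. There $d\le C_\Lambda\sqrt s$, so $L\le C_\Lambda s^{1/6}$, and the step stays in $\{s>\ell/2\}$. Taylor's formula, \eqref{4.step} and \eqref{4.bar} give
$$
\E\,\Psi_0(z')-\Psi_0(z)\ge C^{-1}\theta L^2s^{-33}-C_\Lambda L^3s^{-33-1/2}\ge0 .
$$
Thus $\E\,\Psi(z')\ge\Psi(z)$. This inequality is trivial where $\Psi(z)=0$. Consequently, $\Psi(Z_n)$ is a submartingale until the chain stops or reaches $\{s\le\ell\}$.

Points with $s\le\ell$ and $\Psi>0$ lie within distance $2\ell$ of $z_*$, so they are not high. Hence $\Psi$ can be positive at the final point only if the chain has stopped there, at a time later than $t_*$. Since $\Psi\le1$, the required probability is at least $\Psi(z)$. By \eqref{4.vis}, $\Psi(z)\ge c_\Lambda r^{-64}$.
\end{proof}

Lemma \ref{Lem4.hit} does not cover all points close to $\Cal S$: a nearby point of $\Cal S$ may lie at almost the same time and be out of reach. We handle this by looking at where the chain was a little earlier. For $r=2^k\ell$, $k\ge0$, divide the time axis into \emph{$r$-blocks} $(t_0-(j+1)r^2,t_0-jr^2]$, $j\ge0$. Let $\Cal N(r)$ be the expected number of $r$-blocks which contain an active point $Z_n$ with $d(Z_n)\le r$.

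\begin{lemma}\label{Lem4.occ}
For large $M$ we have $\Cal N(r)\le Cr^{64}$, with $C$ independent of $Z_0$, $T$ and $T'$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a large power of $2$, to be fixed below.

{\it Step 1. Two ways to approach $\Cal S$.} Let $Z_{n'}$ be active, with $d(Z_{n'})\le r$, and pick $z_*\in\Cal S\cap Q_r(Z_{n'})$. If $Z_{n'}$ is not in the first block, there is a last index $n<n'$ such that
$$
t_n\ge t_{n'}+r^2\quad\text{or}\quad|X_n-X_{n'}|\ge\Lambda r .
$$
The point $z_*$ lies in the past of $Z_n,\dots,Z_{n'}$. If $L$ is the size of the step from $Z_n$, then $d(Z_n)\le(\Lambda+2)r+L$ and $L\le d(Z_n)^{1/3}$. Hence $L\le r/10$, $t_n-t_{n'}\le2r^2$, and $d(Z_i)\le2\Lambda r$ for $n\le i\le n'$.

In the first alternative, $Z_n$ satisfies \eqref{4.vis}, and we call its block \emph{good}. In the second alternative, the chain moves a distance at least $\Lambda r$ in time at most $2r^2$, using only steps from points with $d\le2\Lambda r$. We then call the block of $Z_n$ \emph{fast}. Each good or fast block accounts for at most three of the blocks counted by $\Cal N(r)$.

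{\it Step 2. Good blocks.} In a given block, take the first active point which satisfies \eqref{4.vis} for some $z_*\in\Cal S$. By Lemma \ref{Lem4.hit} and the Markov property, the chain then stops in this block or in one of the next three with conditional probability at least $c_\Lambda r^{-64}$. The chain stops only once. Hence the expected number of good blocks is at most $4c_\Lambda^{-1}r^{64}$.

{\it Step 3. Fast blocks.} In a given block, start from the first active point with $d\le2\Lambda r$. Let $\widehat X$ and $\widehat T$ be the accumulated displacement and duration of the subsequent steps made from points with $d\le2\Lambda r$. These steps have size $L\le(2\Lambda r)^{1/3}$, which is much smaller than $r$. By \eqref{4.step} and the inequality $e^a\le1+a+a^2$ for $|a|\le1$, the processes $\exp(\pm\widehat X/r-20\,\widehat T/r^2)$ are supermartingales.

If the block is fast, then $|\widehat X|$ reaches $\Lambda r/2$ while $\widehat T\le3r^2$. By the maximal inequality, this has conditional probability at most $Ce^{-\Lambda/2}$. The expected number of $r$-blocks which contain an active point with $d\le2\Lambda r$ is at most $4\Lambda^2\Cal N(2\Lambda r)$.

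Combining the three steps, we get
$$
\Cal N(r)\le1+12c_\Lambda^{-1}r^{64}+C\Lambda^2e^{-\Lambda/2}\,\Cal N(2\Lambda r).
$$
Fix $\Lambda$ so that $C\Lambda^2e^{-\Lambda/2}(2\Lambda)^{64}\le1/2$. The supremum of $r^{-64}\Cal N(r)$ over $r$ is finite, because the total duration is bounded. The last inequality bounds this supremum by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4.max}]
It suffices to consider a high point $Z_0$. Let $Z_{\rm end}$ be the final point of the chain. By \eqref{4.sub} and \eqref{4.step},
$$
m(Z_0)^2\le\E\,m(Z_{\rm end})^2+CM\,\E\sum_{n\ {\rm active}}(t_n-t_{n+1})\,d(Z_n)^{-70}.
$$
The steps which start in one $r$-block from points with $d\le r$ have total duration at most $2r^2$. By Lemma \ref{Lem4.occ}, the last expectation is therefore at most
$$
C\sum_{r=2^k\ell}r^{-70}r^2\Cal N(r)\le C .
$$
In case (a), $M/2<m(Z_{\rm end})\le3M/4$. In case (b), the same is true unless the chain survives for time $T'$. To estimate the probability of survival, fix $r=2^k\ell\ge\sup d$. A surviving chain has an active point in each of the first $T'/r^2-1$ blocks. So this probability is at most $\Cal N(r)/(T'/r^2-1)$, which tends to zero as $T'\to\infty$. In both cases,
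$$
m(Z_0)^2\le\frac9{16}M^2+CM\le\frac{16}{25}M^2
$$
for large $M$.
\end{proof}

\section{Uniform boundedness and dissipativity}\label{s5}
We can now prove the results stated in the introduction. Enlarge $M_*$ so that Theorem \ref{Th4.max} applies for $M\ge M_*$. If a trajectory satisfies \eqref{2.large}, then its mean flow satisfies \eqref{4.lip} by Lemma \ref{Lem1.reg}, and \eqref{3.ineq} by Theorem \ref{Th3.ineq}. The reflection $y\to-y$, $u_2\to-u_2$ changes $m$ to $-m$ and $f(y)$ to $f(-y)$. So the same statements hold for $-m$.

\begin{proof}[Proof of Theorem \ref{Th0.1}]
On $[0,t_*]$ the estimate follows from \eqref{1.loc}. Move the origin of time to $t_*$. For every $T$, the solution is then a trajectory of type (I) with $K_0=C(1+\|u_0\|_{L^\infty})^2$.

Suppose that \eqref{2.large} holds. Then $|m(\cdot,0)|\le K_0\le M/2$. Theorem \ref{Th4.max}(a), applied to $m$ and to $-m$, gives $|m|\le\frac45M$ on $\R\times[0,T]$. This contradicts the definition of $M$. Hence $M\le\max\{M_*,K_0^\gamma\}$, independently of $T$.

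By Theorem \ref{Th2.log} and Lemma \ref{Lem1.reg}, $|v|\le C(K_0+\log M)$. The flux satisfies $|c|\le\|u_0\|_{L^\infty}$. This proves \eqref{0.est} with $\gamma_0=2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th0.2}]
As before, we may assume that $c=0$. The preceding proof and Lemma \ref{Lem1.reg} show that the solution and its derivatives are bounded for $t\ge t_*+1$. By periodicity, its orbit is therefore precompact in $C(\Omega)$. Every point of its limit set lies on a bounded solution defined for all $t\in\R$, which is $L$-periodic and has mean $(0,\mu)$. The global attractor on the torus also consists of such solutions, see \cite{Te}. So it is enough to estimate periodic trajectories of type (II).

Suppose that $M\ge\max\{M_*,2|\mu|\}$ for such a trajectory. At each time, every interval of length $L$ contains a point where $m=\mu$. Hence $d\le L$, both for $m$ and for $-m$. Theorem \ref{Th4.max}(b) gives $|m|\le\frac45M$, a contradiction. Thus $M\le\max\{M_*,2|\mu|\}$. By Theorem \ref{Th2.log}, $|u|\le M+C(1+\log M)\le C+3|\mu|$, with $C$ independent of $L$ and $u_0$.
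\end{proof}

Finally, we show that Theorem \ref{Th0.2} does not extend to general steady forces with zero cross-sectional mean.

\begin{proposition}\label{Prop5.ex}
For every $L\ge1$ there is a smooth $L$-periodic force $g_L(x,y)$ with $\overline{g_L}=0$, whose $C^k$-norms are bounded uniformly in $L$ for each $k$, such that the Navier--Stokes equations with this force have an $L$-periodic steady solution with zero mean and $\|u\|_{L^\infty}\ge L^{1/3}$.
\end{proposition}
\begin{proof}
Take $u=(0,m)+v$, $v=(-\psi_y,\psi_x)$, where
$$
m=L^{1/3}\sin\frac{2\pi x}L,\qquad \psi=L^{-1/3}\cos\Big(y-2L\sin\frac{2\pi x}L\Big).
$$
Define
$$
g_L=(u,\nabla)u-\Delta u=m\,\partial_yv+(0,\,v_1m_x-m_{xx})+(v,\nabla)v-\Delta v .
$$
All derivatives of $\psi$ are $O(L^{-1/3})$, and all derivatives of $m$ are $O(L^{1/3})$. The derivatives of $m$ of positive order are bounded. Hence $g_L$ is bounded in every $C^k$. Moreover, $\overline{v_1^2}$ is constant and $\tau=-\overline{\psi_x\psi_y}=2\pi L^{-2/3}\cos(2\pi x/L)=m_x$. Therefore $\overline{g_L}=(\partial_x\overline{v_1^2},\,\tau_x-m_{xx})=0$.
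\end{proof}

\begin{remark}
The proof of Theorem \ref{Th0.1} also covers shear forces $f(t,y)$ of zero mean in $y$, provided that $f$ and $\partial_tf$ are bounded together with all their $y$-derivatives. The only change is an extra term $\partial_tf/a$ in \eqref{2.zeta} and in the proof of Lemma \ref{Lem3.psi}.

We have not tried to optimize $\gamma_0$ or the dependence of the constants on $f$. For non-periodic data we prove the uniform bound \eqref{0.est}, but not an analogue of \eqref{0.dis} in which $\mu$ is replaced by the large-scale average of $m(\cdot,0)$. That question remains open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} A. Afendikov and A. Mielke, Dynamical properties of spatially non-decaying 2D Navier--Stokes flows with Kolmogorov forcing in an infinite strip, J. Math. Fluid Mech., 7 (2005), suppl. 1, S51--S67.
\bibitem{AZ} P. Anthony and S. Zelik, Infinite-energy solutions for the Navier--Stokes equations in a strip revisited, Commun. Pure Appl. Anal., 13 (2014), 1361--1393.
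\bibitem{Ca} M. Cadiot, The Navier--Stokes equations are chaotic, arXiv:2612.09214.
\bibitem{Ga} Th. Gallay, Infinite energy solutions of the two-dimensional Navier--Stokes equations, arXiv:1411.5156.
\bibitem{GS1} Th. Gallay and S. Slijep\v{c}evi\'c, Energy bounds for the two-dimensional Navier--Stokes equations in an infinite cylinder, Comm. Partial Differential Equations, 39 (2014), 1741--1769.
\bibitem{GS2} Th. Gallay and S. Slijep\v{c}evi\'c, Uniform boundedness and long-time asymptotics for the two-dimensional Navier--Stokes equations in an infinite cylinder, J. Math. Fluid Mech., 17 (2015), 23--46.
\bibitem{KS} N. Krylov and M. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Math. USSR-Izv., 16 (1981), 151--164.
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.
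\bibitem{LK} D. Lucas and R. Kerswell, Spatiotemporal dynamics in two-dimensional Kolmogorov flow over large domains, J. Fluid Mech., 750 (2014), 518--554.
\bibitem{MS} L. Meshalkin and Ya. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, J. Appl. Math. Mech., 25 (1961), 1700--1705.
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math., 80 (1958), 931--954.
\bibitem{Ne} A. Nepomniashchii, On stability of secondary flows of a viscous fluid in unbounded space, J. Appl. Math. Mech., 40 (1976).
\bibitem{Si} G. Sivashinsky, Weak turbulence in periodic flows, Physica D, 17 (1985), 243--255.
\bibitem{Te} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, New York, 1997.
\bibitem{Z1} S. Zelik, Spatially nondecaying solutions of the 2D Navier--Stokes equation in a strip, Glasg. Math. J., 49 (2007), 525--588.
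\bibitem{Z2} S. Zelik, Infinite energy solutions for damped Navier--Stokes equations in $\R^2$, J. Math. Fluid Mech., 15 (2013), 717--745.
\end{thebibliography}
\end{document}
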